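\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\Def[1]{\textbf{#1}}
\newcommand\inner[1]{\langle #1\rangle}
\newcommand\InCone{\mathcal{I}_+}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}

\title{Universality and dimension of inscribed cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manecke and Sanyal proved that the inscribed polytopes sharing the normal fan
of a $d$-polytope form, under Minkowski addition, an open polyhedral cone of
dimension at most $d$. We turn their theorem into a characterization: up to
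linear isomorphism, every pointed cone of this kind occurs, and simple
polytopes suffice. If the cone has dimension less than $d$, then the Euclidean
norm given by the circumradius can be prescribed as well. This fails for cones
of dimension $d$, although all sufficiently narrow ones with a given number of
facets occur isometrically.

We also sharpen the bound on the dimension. If the inscribed cone of a
$d$-polytope has dimension $k$, then every vertex lies in a $k$-face with
bipartite graph and there are at least $2^{k-1}(d-k+2)$ vertices. This number
is attained for all $1\le k\le d$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A polytope is \Def{inscribed} if some sphere passes through all of its
vertices, and two polytopes are \Def{normally equivalent} if their normal fans
coincide. For a $d$-polytope $P\subset\R^d$ with $d\ge1$, Manecke and
Sanyal~\cite{MS1} introduced the \Def{inscribed cone} $\InCone(P)$, the set of
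translation classes of inscribed polytopes normally equivalent to $P$. Their
main result \cite[Theorem~1.1]{MS1} says that $\InCone(P)$ is closed under
Minkowski addition and is an open polyhedral cone of dimension at most $d$.
Their proof also shows that this cone is pointed and that the circumradius is
the restriction to it of a Euclidean norm.

The cone has been determined for several families. It is at most a ray for
simplicial polytopes of dimension $d\ge3$ \cite[Section~4.1]{MS1}, and it is a
chamber for the permutahedra of a finite reflection group
\cite[Section~2]{MS2}. If one fixes the combinatorial type instead of the
normal fan, then spaces of inscribed realizations can be arbitrarily
complicated, by the universality theorems of Adiprasito, Padrol, and
Theran~\cite{APT}. This leads to the question:
\begin{center}\it Which cones are inscribed cones?\end{center}

By a \Def{proper cone} we mean the relative interior of a pointed polyhedral
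cone of positive dimension in a Euclidean space. A \Def{linear isomorphism}
$C\to\InCone(P)$ is an additive and positively homogeneous bijection. It is an
\Def{isometry} if it sends each $u\in C$ to a polytope of circumradius $\|u\|$.
Our main result is the following.

\begin{thm}\label{thm:main}
Let $C$ be a proper cone of dimension $k$.
\begin{itemize}
\item[(i)] For every $d>k$ there is a simple $d$-polytope whose inscribed cone
is isometric to $C$.
\item[(ii)] There is a simple $k$-polytope whose inscribed cone is linearly
isomorphic to $C$.
\end{itemize}
\end{thm}

The dimension of the polytope does not depend on the number of facets of $C$,
and $C$ need not be rational. The theorem of Manecke and Sanyal thus becomes
an equivalence in each fixed dimension.

\begin{cor}
Up to linear isomorphism, the non-empty inscribed cones of $d$-polytopes are
exactly the proper cones of dimension at most $d$. The same is true for simple
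$d$-polytopes.
\end{cor}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:simple}. We start from a
polytope whose inscribed cone is nearly a halfspace and attach many thin cubes
to one facet. Each new edge contributes a linear inequality, and we steer these
inequalities through the facets of $C$. Attaching cubes to a facet is known as
capping~\cite{Jockusch}. Passing from one inscribed layer to the next is an
instance of Miquel's theorem and of the Ribaucour transformation of circular
nets; see~\cite{BS}. Inscribed polytopes were also built layer by layer by
Adiprasito and Ziegler~\cite{AZ}. What we add is exact control of the
inscribed cone.

\subsection{Ideal hyperbolic polytopes}
Polytopes inscribed in the unit sphere are the ideal polytopes of the Klein
model. Those with a fixed normal fan form the unit sphere of the inscribed
cone, and the spherical distance between two of them is their \emph{angle} in
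the sense of \cite[Corollary~1.4]{MS1}. The same spherical polytope is
interpreted as a deformation space of Delaunay subdivisions in
\cite[Corollary~1.5]{MS1}. Theorem~\ref{thm:main}(i) gives the following.

\begin{cor}
Let $S$ be a convex spherical polytope of dimension at most $d-2$ that lies in
an open hemisphere. There is a simplicial fan in $\R^d$ whose ideal polytopes,
with the angle as metric, form a space isometric to the relative interior of $S$.
\end{cor}

\subsection{The dimension of the inscribed cone}
A polytope is \Def{even} if its graph is bipartite. By
\cite[Section~4.2]{MS1}, an inscribed $d$-polytope has a $d$-dimensional
inscribed cone exactly if it is even. In Section~\ref{sec:dim} we replace the
bound $\dim\InCone(P)\le d$ by two finer ones.

\begin{thm}\label{thm:dim}
Let $P$ be an inscribed $d$-polytope with $n$ vertices and let
$k=\dim\InCone(P)$. Then every vertex of $P$ lies in an even $k$-face, and
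\[
   n\ \ge\ 2^{k-1}(d-k+2).
\]
In particular $k\le\log_2 n$. For all $1\le k\le d$, the bound on $n$ is
attained by the product of a $(d-k+1)$-simplex and a $(k-1)$-cube.
\end{thm}

Two non-trivial cases of the inequality follow from earlier work. For $k=d$ it
is a consequence of the theorem of Blind and Blind~\cite{BB} on polytopes
without triangles. For $k=2$ it holds because decomposable $d$-polytopes have
at least $2d$ vertices; see~\cite{PUY}. There is no logarithmic bound for the
cone of \emph{all} normally equivalent polytopes, which has dimension $n-2$ for
an $n$-gon.

\subsection{Cones of maximal dimension}
The hypothesis $d>k$ in Theorem~\ref{thm:main}(i) cannot be weakened to
$d\ge k$. For a proper cone $C\subset\R^d$, the \Def{solid angle} $\omega(C)$
is the fraction of the unit sphere that it covers. Its \Def{diameter} is the
supremum of the angles between its elements. Section~\ref{sec:top} contains
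the proof of our last result.

\begin{thm}\label{thm:top}
Let $d\ge3$, and call a $d$-dimensional proper cone \Def{realizable} if it is
isometric to the inscribed cone of a $d$-polytope.
\begin{itemize}
\item[(i)] A realizable cone $C$ with $m$ facets satisfies
$\omega(C)\le\min\{2^{-d},(2m)^{-1/2}\}$.
\item[(ii)] For every $m$ there is $\eps(d,m)>0$ such that all $d$-dimensional
proper cones with $m$ facets and diameter less than $\eps(d,m)$ are realizable.
\item[(iii)] For $d=3$ there are non-realizable cones with five facets and
arbitrarily small solid angle.
\end{itemize}
\end{thm}

So the threshold in (ii) has to depend on $m$, and the diameter cannot be
replaced by the solid angle. We do not obtain a full description of the
realizable cones.

\section{Local reflections and the dimension}\label{sec:dim}

\subsection{Transports}
We first put the reflection description of \cite[Section~2]{MS1} into the form
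that we need. A $d$-polytope $P\subset\R^d$ is \Def{centered} if it is
inscribed in a sphere about the origin. For $a\neq0$ let $s_a$ be the
reflection in $a^\perp$. For an edge $vw$ of a centered polytope put
$\alpha_{vw}=(w-v)/\|w-v\|$ and $s_{vw}=s_{\alpha_{vw}}$. Then $s_{vw}v=w$.

Let $E$ be a Euclidean space. A \Def{transport} for $P$ on $E$ is a family of
linear isometric embeddings $t_v:E\to\R^d$, one for each vertex, such that
$t_w=s_{vw}t_v$ for all edges $vw$. The product of the reflections along any
closed walk at $v$ fixes $t_vE$ pointwise. The transport is \Def{complete} if
$t_vE$ is the whole common fixed space of these products. Complete transports
exist: let $E$ be this fixed space at one vertex and multiply reflections along
walks. A product of an odd number of reflections is not the identity, so
\begin{equation}\label{eq:complete}
\text{a transport is complete if $\dim E=d$, or if $\dim E=d-1$ and $P$ is not even.}
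\end{equation}
The \Def{edge functional} of $vw$ is
$\lambda_{vw}(u)=-2\inner{\alpha_{vw},t_vu}$. It satisfies
$\lambda_{vw}=\lambda_{wv}$ and
\begin{equation}\label{eq:edge}
   t_wu-t_vu\ =\ \lambda_{vw}(u)\,\alpha_{vw}.
\end{equation}
The \Def{based cone} is
$K=\{u\in E:\lambda_e(u)>0\text{ for all edges }e\}$. Equivalently, $u\in K$
if each $t_vu$ lies in the interior of the normal cone of $v$.

\begin{thm}[{\cite[Theorem~1.1, Proposition~2.7, Corollary~2.8]{MS1}}]\label{thm:MS}
Let $P$ be a centered polytope with a complete transport. The centered
polytopes normally equivalent to $P$ are exactly the polytopes
$P(u)=\conv\{t_vu: v\text{ a vertex of }P\}$ with $u\in K$. The vertex $t_vu$
of $P(u)$ has the same normal cone as $v$, and $u\mapsto P(u)$ is an isometry
$K\to\InCone(P)$.
\end{thm}

\subsection{The rank of a face}
Fix a centered $d$-polytope $P$ and a complete transport on $E$, so that
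$\dim E=k=\dim\InCone(P)$. For a vertex $v$ define the surjection
\[
   \pi_v:\R^d\to E^*,\qquad \pi_v(a)=\inner{a,t_v\,\cdot\,}.
\]
Let $G$ be a face containing $v$ and let $\dir G$ be the linear space parallel
to it. The space $L(G)=\pi_v(\dir G)$ is spanned by the functionals of the
edges of $G$ at $v$. It does not depend on $v$, because $s_{vw}$ preserves
$\dir G$ for every edge $vw$ of $G$. We call $\rk G=\dim L(G)$ the \Def{rank}
of $G$. Clearly $\rk P=k$, and passing to a facet lowers the rank by at most
one. Write $n(G)$ for the number of vertices of $G$.

\begin{lem}\label{lem:double}
If $H$ is a facet of a face $G$ and $\rk H<\rk G$, then $n(G)\ge2n(H)$.
\end{lem}
\begin{proof}
Choose $u\in E$ that is annihilated by $L(H)$ but not by $L(G)$. Every vertex
$v$ of $H$ has a neighbor $v'$ in $G$ with $\lambda_{vv'}(u)\ne0$, and
necessarily $v'\notin H$. Suppose that $v'=w'$ for distinct vertices $v,w$ of
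$H$. Applying \eqref{eq:edge} along a path in $H$ gives $t_vu=t_wu$. Hence
$\lambda_{vv'}(u)\alpha_{vv'}=\lambda_{wv'}(u)\alpha_{wv'}\neq0$, and the three
vertices $v,w,v'$ are collinear. This is impossible, so $v\mapsto v'$ is
injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $T$ be the cone generated by $P-v$. Its faces correspond to the faces of
$P$ containing $v$, and $\pi_v(T)$ is full-dimensional in $E^*$. Pick
$y\in\pi_v(T)$ outside all spaces $L(G)$ with $\rk G<k$. Let $a$ be a vertex of
the pointed polyhedron $T\cap\pi_v^{-1}(y)$, and let $G$ correspond to the
smallest face of $T$ containing $a$. Since $a$ is a vertex, $\pi_v$ is
injective on $\dir G$, and the choice of $y$ gives $\rk G=k$. Thus $\dim G=k$
and $t_vE+(\dir G)^\perp=\R^d$. The product of the reflections along a closed
walk in $G$ at $v$ fixes both summands pointwise. So the walk has even length,
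and $G$ is even.

Next we show by induction on $r\ge1$ that a face $G$ of dimension $g$ and rank
$r$ has at least $2^{r-1}(g-r+2)$ vertices. This is clear for $r=1$. For
$r\ge2$ let $H$ be inclusion-maximal among the faces of $G$ of rank less than
$r$, and put $h=\dim H$. At least $g-h$ faces of $G$ have $H$ as a facet, and
any two of them intersect in $H$. They all have rank $r$, so $\rk H=r-1$.
Lemma~\ref{lem:double} and induction yield
\[
   n(G)\ \ge\ (g-h+1)\,n(H)\ \ge\ 2^{r-2}(g-h+1)(h-r+3).
\]
The last two factors are at least $2$ and have sum $g-r+4$. Their product is
therefore at least $2(g-r+2)$, as required.

The product of a $(d-k+1)$-simplex and $k-1$ segments has $2^{k-1}(d-k+2)$
vertices. Its $k$ factors can be dilated independently without losing
inscribedness, and it has no even face of dimension $k+1$. Hence its inscribed
cone has dimension $k$.
\end{proof}

\section{Simple polytopes with a prescribed inscribed cone}\label{sec:simple}

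For a proper cone $C$ we write $C^\times=\overline C\setminus\{0\}$. By
compactness, a linear functional that is positive on $C^\times$ remains so
under small perturbations. A \Def{triangular $d$-prism} is a polytope
combinatorially equivalent to $\Delta\times[0,1]^{d-2}$, where $\Delta$ is a
triangle and $d\ge2$. Its \Def{sides} are the three facets that come from the
edges of $\Delta$.

\subsection{Prisms with large inscribed cones}

\begin{lem}\label{lem:prism}
Let $C$ be a $k$-dimensional proper cone in a $k$-dimensional Euclidean space
$E$, and let $\eta>0$. There is a centered triangular $(k+1)$-prism with a
complete transport on $E$ such that the based cone contains $C^\times$ and
$\|t_v-t_w\|<\eta$ for all vertices $v,w$.
\end{lem}
\begin{proof}
For $k=1$ take a triangle of diameter less than $\eta$ on the unit circle, and
let $t_v$ send the unit vector of $C$ to $v$.

Let $k\ge2$. Write $E=E'\times\R$ orthogonally, with the last axis inside a
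hyperplane disjoint from $C^\times$. The projection $C'$ of $C$ to $E'$ is then
proper and $C^\times\subset C'^\times\times\R$. Fix a unit vector $g\in E$ with
non-zero last coordinate and $c>0$ such that $\inner{g,u}\ge c\|u\|$ on $C$.
Choose $0<\delta<1$ and $0<\eta'<\delta c/2$. Let $Q\subset\R^k$ be given by
induction for $C'$ and $\eta'$, and extend its transport to maps
$t_v:E\to\R^{k+1}$ by $t_v(q,z)=(t_vq,z)$.

Fix a vertex $v_0$ and a unit normal $\nu$ of the hyperplane $t_{v_0}E$, and
put $a=\nu-\delta\,t_{v_0}g$. Then $1\le\|a\|\le2$, the last coordinate of $a$
is non-zero, and
\[
   \bigl|\inner{a,t_vu}+\delta\inner{g,u}\bigr|\ \le\ 2\eta'\|u\|
   \qquad\text{for all $v$ and all }u\in E.
\]
Consequently $\inner{a,t_vu}<0$ for $u\in C^\times$, and
$\|s_at_v-t_v\|\le2(\delta+2\eta')$.

Take $(q,z)\in C$. The polytope $Q(q)\times\{z\}$ lies strictly on one side of
$a^\perp$, in a hyperplane transversal to $a$. Its convex hull with its mirror
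image under $s_a$ is therefore combinatorially a prism over $Q$, and it is
centered. The maps $t_v$ and $s_at_v$ form a transport, which is complete
by~\eqref{eq:complete}. The edge functionals are those of $Q$ and positive
multiples of $-\inner{a,t_v\,\cdot\,}$, and all of them are positive on
$C^\times$. If $\delta$ and $\eta'$ are small enough, then any two maps of the
transport differ by less than $\eta$.
\end{proof}

\begin{lem}\label{lem:quadric}
Let $P_0$ be a triangular $d$-prism inscribed in the unit sphere. There are
affine facet inequalities $g_0,g_+,g_-\ge0$ for its sides and $f_{j,\pm}\ge0$,
$2\le j\le d-1$, for its pairs of opposite facets such that
\[
   1-\|x\|^2\ =\ g_0g_++g_0g_-+g_+g_-+\sum_{j=2}^{d-1}f_{j,+}f_{j,-}.
\]
\end{lem}
\begin{proof}
Start with any choice of facet inequalities. The $d+1$ products on the right
vanish at all vertices. Fix a vertex $v$, and consider the $d$ edges at $v$
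together with the third edge of the triangle at $v$. At the midpoint of each of
these edges exactly one product is non-zero, a different one for each edge. So
we can subtract a combination of the products with positive coefficients from
$1-\|x\|^2$ and obtain a polynomial $q$ of degree at most two that vanishes at
all vertices and on these $d+1$ edges.

In affine coordinates with origin $v$ and the edges at $v$ as axes,
$q=\sum_{i<j}c_{ij}x_ix_j$. Each $2$-face at $v$ contains a zero of $q$ off
the axes, whence $q=0$. Finally, the positive coefficients can be absorbed by
rescaling the facet inequalities.
\end{proof}

The next three subsections prove the following statement.

\begin{prop}\label{prop:cut}
Let $P_0$ be a centered triangular $d$-prism with a complete transport on a
$(d-1)$-dimensional space $E$. Let $K_0$ be its based cone and $F$ a side.
\begin{itemize}
\item[(A)] Let $C\subset E$ be a proper cone of dimension $d-1$ with
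$C^\times\subset K_0$. Then $C$ is the based cone of a complete transport on
$E$ for a simple centered $d$-polytope $P$. For all $u\in C$, the side of
$P_0(u)$ corresponding to $F$ is a facet of $P(u)$.
\item[(B)] Let $C\subset E\times\R$ be a proper cone of dimension $d$ with
$C^\times\subset K_0\times\R$. Assume that $C$ meets $E\times\{0\}$ and that no
facet hyperplane of $C$ contains $(0,1)$. Then $C$ is linearly isomorphic to
the inscribed cone of a simple $d$-polytope.
\end{itemize}
\end{prop}

We treat both cases together and identify $E$ with $E\times\{0\}$. Choose a
unit vector $p\in C\cap E$ and replace $P_0$ by $P_0(p)$.

\subsection{Inscribed layers}
Apply Lemma~\ref{lem:quadric}, with $g_+$ belonging to $F$. Put
\[
   \ell_{-1}=\ell_0=-g_0,\qquad f^0_{1,\pm}=g_\pm+g_0,\qquad
   f^0_{j,\pm}=f_{j,\pm}\quad(j\ge2).
\]
The construction depends on a sequence of \Def{directions}
$j(1),\dots,j(N)\in\{1,\dots,d-1\}$ with $j(1)=1$, on positive \Def{weights}
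$\gamma=(\gamma_{i,\pm})_{1\le i\le N}$, and on a small number $\eps$. In step
$i$, with $j=j(i)$, we set
\begin{align*}
   f^i_{j,\pm}&=f^{i-1}_{j,\pm}-\eps\gamma_{i,\pm}\ell_{i-1},
   \qquad\qquad f^i_{j',\pm}=f^{i-1}_{j',\pm}\quad(j'\ne j),\\
   \ell_i&=\ell_{i-2}-\eps\gamma_{i,+}f^{i-1}_{j,-}-\eps\gamma_{i,-}f^{i-1}_{j,+}
          +\eps^2\gamma_{i,+}\gamma_{i,-}\ell_{i-1}.
\end{align*}
Then
\begin{equation}\label{eq:sphere}
   \|x\|^2-1\ =\ \ell_{i-1}\ell_i-\sum_{j=1}^{d-1}f^i_{j,+}f^i_{j,-}
   \qquad(0\le i\le N).
\end{equation}
Indeed, for $i=0$ this is Lemma~\ref{lem:quadric}, and expanding shows that a
step does not change the right-hand side.

For a sign vector $v\in\{+,-\}^{d-1}$ let $L^i_v$ be the line on which
$f^i_{j,v_j}=0$ for all $j$. Let $a^i_v$ be its unit direction, oriented so
that $\ell_0$ increases, and let $x^i_v$ be its point with $\ell_i=0$. The
points $x^0_v$ are the vertices of the side $G_0=P_0\cap\{g_0=0\}$, a
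combinatorial $(d-1)$-cube. For $\eps=0$ nothing depends on $i$. So all these
objects are well defined and smooth in $(\eps,\gamma)$ near $\eps=0$, and
$G_i=\{\ell_i=0,\ f^i_{j,\pm}\ge0\text{ for all }j\}$ is a combinatorial cube
with vertices $x^i_v$.

The functions $f^i_{j,\pm}$ and $f^{i-1}_{j,\pm}$ agree on $\{\ell_{i-1}=0\}$,
so $x^{i-1}_v\in L^i_v$. By~\eqref{eq:sphere}, the line $L^i_v$ meets the unit
sphere exactly in the possibly equal points $x^{i-1}_v$ and $x^i_v$. Hence
\begin{equation}\label{eq:step}
   x^i_v\ =\ s_{a^i_v}\,x^{i-1}_v\qquad(1\le i\le N).
\end{equation}

Write $t_v$ for the map of the given transport at $x^0_v$. The line $L^0_v$
lies in the plane of the triangle of $P_0$ at $x^0_v$, and it is tangent to the
sphere by~\eqref{eq:sphere}. The product of the three reflections around this
triangle is a reflection whose normal is parallel to the triangle. As it fixes
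$x^0_v$, it equals $s_{a^0_v}$. It also fixes $t_vE$ pointwise, and therefore
\begin{equation}\label{eq:tangent}
   t_vE\ =\ (a^0_v)^\perp.
\end{equation}
We may thus define linear isometries $t^i_v:E\times\R\to\R^d$ by
\[
   t^0_v(u,z)=t_vu+z\,a^0_v,\qquad t^i_v=s_{a^i_v}t^{i-1}_v.
\]
The reflection $s$ of an edge $x^0_vx^0_w$ of $G_0$ sends $a^0_v$ to
$\pm a^0_w$ by~\eqref{eq:tangent}. Since $s$ preserves $\ell_0$, the sign is
$+$, and so $t^0_w=s\,t^0_v$. Finally put
$\lambda^i_v=2\inner{a^i_v,t^i_v\,\cdot\,}$. For $i\ge1$ we have
$\lambda^i_v=-2\inner{a^i_v,t^{i-1}_v\,\cdot\,}$, and \eqref{eq:step} gives
$t^i_vp=x^i_v$ and
\begin{equation}\label{eq:length}
   x^i_v-x^{i-1}_v\ =\ \lambda^i_v(p)\,a^i_v.
\end{equation}

\subsection{Steering the edge functionals}
Let $\alpha_{v,j}$ be the unit direction of the edge of $G_0$ from $x^0_v$ to
the vertex obtained by changing the sign $v_j$. Let
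$\lambda_{v,j}=-2\inner{\alpha_{v,j},t_v\,\cdot\,}\in E^*$ be its edge
functional. The vectors $\alpha_{v,1},\dots,\alpha_{v,d-1},a^0_v$ form a basis
of $\R^d$. By~\eqref{eq:tangent}, the functionals
$\lambda_{v,1},\dots,\lambda_{v,d-1}$ form a basis of $E^*$. We regard them as
functions of $(u,z)$ that do not depend on $z$. They are positive on $C^\times$.

\begin{lem}\label{lem:linear}
The functionals $\varphi^i_v(u,z)=\eps^{-1}\lambda^i_v(u,\eps z/2)$ extend to
$\eps=0$ as smooth functions of $(\eps,\gamma)$. There are positive multiples
$y_{v,j}$ of $\lambda_{v,j}$, independent of the directions and weights, such
that at $\eps=0$
\begin{equation}\label{eq:rec}
   \varphi^0_v=z,\qquad
   \varphi^i_v=\gamma_{i,v_j}\,y_{v,j}-\varphi^{i-1}_v\quad\text{with }j=j(i).
\end{equation}
\end{lem}
\begin{proof}
Clearly $\varphi^0_v=z$. The two expressions for $\lambda^i_v$ give
\begin{equation}\label{eq:sum}
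   (\varphi^{i-1}_v+\varphi^i_v)(u,z)\ =\
   -2\bigl\langle \eps^{-1}(a^i_v-a^{i-1}_v),\ t^{i-1}_v(u,\eps z/2)\bigr\rangle,
\end{equation}
which is smooth at $\eps=0$. Let $j=j(i)$, let $\alpha$ be the unit direction
of the $j$-th edge of $G_{i-1}$ at $x^{i-1}_v$, and denote the linear part of an
affine function by a bar. By the definition of $f^i_{j,v_j}$, the vector
\[
   a^{i-1}_v+\eps\gamma_{i,v_j}\,
   \frac{\bar\ell_{i-1}(a^{i-1}_v)}{\bar f^{\,i-1}_{j,v_j}(\alpha)}\;\alpha
\]
is parallel to $L^i_v$, and $a^i_v$ is its normalization. At $\eps=0$ the
fraction equals
$\kappa_{v,j}=\bar\ell_0(a^0_v)/\bar f^{\,0}_{j,v_j}(\alpha_{v,j})>0$. So
$\eps^{-1}(a^i_v-a^{i-1}_v)$ tends to
$\gamma_{i,v_j}\kappa_{v,j}\alpha_{v,j}$ plus a multiple of $a^0_v$.
By~\eqref{eq:tangent}, the second vector in~\eqref{eq:sum} tends to $t_vu$,
which is orthogonal to $a^0_v$. The claim follows with
$y_{v,j}=\kappa_{v,j}\lambda_{v,j}$.
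\end{proof}

Let $\psi_1,\dots,\psi_m>0$ be the facet inequalities of $C$ in its linear
span. In case (B) we scale them so that the coefficient of $z$ is $\pm1$. Write
$o=(+,\dots,+)$.

\begin{lem}\label{lem:steer}
There are a sequence of directions, indices $1\le i_1<\dots<i_m=N$, and weights
$\gamma(\eps)$ converging to positive weights as $\eps\to0$, such that the
following holds for all small $\eps>0$. On the span of $C$, the functional
$\varphi^{i_l}_o$ is a positive multiple of $\psi_l$ for $l=1,\dots,m$. All
other $\varphi^i_v$ with $i\ge1$ are positive on $C^\times$.
\end{lem}
\begin{proof}
We first solve the problem for $\eps=0$. Let $e_{j,\pm}$ be the standard basis
of $\R^{2(d-1)}$ and put $e_j=e_{j,+}+e_{j,-}$. By~\eqref{eq:rec},
\[
   \varphi^i_v=(-1)^iz+\sum_j\beta^i_{j,v_j}y_{v,j},
\]
where $\beta^0=0$ and
$\beta^i=\gamma_{i,+}e_{j(i),+}+\gamma_{i,-}e_{j(i),-}-\beta^{i-1}$. Call the
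state $\beta^i$ \emph{positive} if all $\varphi^i_v$ are positive on
$C^\times$. For any $\beta$ and $j$, the state $\beta+Me_j$ is positive for
large $M$, whatever the parity of $i$.

We use two moves in a direction $j$, each with sufficiently large $M$. A
\emph{single move} is one step with weights $(M,M)$. It leads from $\beta$ to
the positive state $Me_j-\beta$. A \emph{double move} follows this by a second
step in direction $j$ with weights $(M+\delta_+,M+\delta_-)$. It ends in
$\beta+\delta_+e_{j,+}+\delta_-e_{j,-}$, where $\delta_\pm\in\R$ are arbitrary.

For each $l$ choose a target state $\beta^*$ as follows. Its coordinates
$\beta^*_{j,+}$ are determined by $\sum_j\beta^*_{j,+}y_{o,j}=\psi_l|_E$. Its
coordinates $\beta^*_{j,-}$ are so large that, for either parity, the
functionals of all $v\ne o$ are positive on $C^\times$.

Begin with a single move in direction $1$ and then visit the targets in turn.
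To reach the next target, first make a single move if this is needed in case
(B) to match $(-1)^i$ with the coefficient of $z$ in $\psi_l$. Then use double
moves to add a large multiple of $e_1$, to set the coordinates $(j,\pm)$ to
their target values for $j=2,\dots,d-1$, and finally to do so for $j=1$. If the
multiple of $e_1$ is large enough, all states before the last are positive. The
last one is the target, and we let $i_l$ be its index. This gives weights
$\gamma(0)$ with the desired properties at $\eps=0$.

Now consider the map
\[
   \Psi(\eps,\gamma)=\Bigl(\varphi^{i_l}_o|_E\,\big/\,|\varphi^{i_l}_o(0,1)|\Bigr)_{l=1}^m
   \ \in\ (E^*)^m,
\]
which is smooth near $(0,\gamma(0))$. At $\eps=0$ the denominators are $1$, and
the $l$-th component is
$\sum_{i\le i_l}(-1)^{i_l-i}\gamma_{i,+}\,y_{o,j(i)}$. Every direction occurs
among the steps $i_{l-1}<i\le i_l$, where $i_0=0$. So $\Psi(0,\cdot)$ is linear
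and block triangular with surjective diagonal blocks, and hence surjective. The
implicit function theorem gives $\gamma(\eps)\to\gamma(0)$ with
$\Psi(\eps,\gamma(\eps))=\Psi(0,\gamma(0))$. This is the condition on the
functionals $\varphi^{i_l}_o$. The remaining conditions are open.
\end{proof}

\subsection{Assembling the polytope}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Take the data of Lemma~\ref{lem:steer}. Fix $\delta>0$ so small that
$\{f^0_{j,\pm}\ge0\text{ for all }j,\ |\ell_0|\le\delta\}$ is a combinatorial
$d$-cube with lateral edges on the lines $L^0_v$. For small $\eps>0$ the same
holds with $f^i_{j,\pm}$ and $L^i_v$, and $G_{i-1}$ and $G_i$ are hyperplane
sections of this cube that cross all lateral edges. Since $p\in C$, we have
$\lambda^i_v(p)=\eps\varphi^i_v(p)>0$. By~\eqref{eq:length}, $G_i$ crosses each
lateral edge after $G_{i-1}$. Hence $Z_i=\conv(G_{i-1}\cup G_i)$ is a
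combinatorial $d$-cube with facet inequalities $f^i_{j,\pm}\ge0$ and
$\ell_{i-1}\ge0\ge\ell_i$. Put
\[
   P_i=P_0\cup Z_1\cup\dots\cup Z_i\ \text{ in case (A)},\qquad
   P_i=Z_1\cup\dots\cup Z_i\ \text{ in case (B)}.
\]

We claim that for $i\ge1$ the set $P_i$ is a simple polytope with facet $G_i$,
whose neighboring facets are given by $f^i_{j,\pm}\ge0$. In case (B) this is
clear for $i=1$. Otherwise $P_{i-1}$ and $Z_i$ lie on opposite sides of their
common facet $G_{i-1}$. The inequalities of $P_{i-1}$ neighboring $G_{i-1}$ are
valid on $Z_i$, because each is the sum of some $f^i_{j,\pm}$ and a
non-negative multiple of $\ell_{i-1}$. For $i=1$ this uses
$g_\pm=f^0_{1,\pm}+\ell_0$. So every segment from $P_{i-1}$ to $Z_i$ passes
through $G_{i-1}$, and the union is convex. The multiple of $\ell_{i-1}$ is
positive exactly for $j=j(i)$; here we use $j(1)=1$. Thus the neighboring
facets with $j\neq j(i)$ are merely extended. Each vertex $x^{i-1}_v$ loses the
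facet $G_{i-1}$ and gains exactly one new facet. This proves the claim.

Let $P=P_N$. All vertices of the pieces lie on the unit sphere. So they are the
vertices of $P$, the polytope $P$ is centered, and each edge of $P$ is an edge
of a piece. An edge of a piece can only disappear if it lies in one of
$G_0,\dots,G_{N-1}$. In particular, all segments $x^{i-1}_vx^i_v$ are edges of
$P$.

For adjacent sign vectors $v,w$ consider the $2$-face
$x^{i-1}_vx^{i-1}_wx^i_wx^i_v$ of $Z_i$. The product of the four reflections
around it is a rotation of the plane parallel to it. This rotation fixes
$x^{i-1}_v$, which is not orthogonal to the plane, so it is the identity. By
induction on $i$, the reflection of the edge $x^i_vx^i_w$ carries $t^i_v$ to
$t^i_w$.

In case (B) the maps $t^i_v$ therefore form a transport for $P$ on $E\times\R$.
In case (A) their restrictions to $E$, together with the transport of $P_0$,
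form a transport on $E$. In this case $P$ is not even: if $x^0_vx^0_w$ is an
edge of a triangle of $P_0$, then replacing it by the path
$x^0_v\cdots x^N_vx^N_w\cdots x^0_w$ gives a cycle of length $2N+3$. In both
cases the transport is complete by~\eqref{eq:complete}.

Now compose all edge functionals with the map $(u,z)\mapsto(u,\eps z/2)$, which
is the identity on $E$. The edge $x^{i-1}_vx^i_v$ gives $\eps\varphi^i_v$.
Every other edge lies in $P_0$ or in some $G_i$, and it gives a functional that
tends to an edge functional of $P_0$ as $\eps\to0$. For small $\eps$ these are
positive on $C^\times$. By Lemma~\ref{lem:steer}, all the functionals are
positive on $C$, and each facet inequality of $C$ is among them. Hence the
based cone of $P$ is $\{(u,\eps z/2):(u,z)\in C\}$.

With Theorem~\ref{thm:MS} this proves (B). In case (A) the based cone is $C$
itself. Moreover, $F$ is a facet of $P$ whose vertices keep their maps $t_v$,
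which gives the last assertion of (A).
\end{proof}

\subsection{Wedges}
To raise the dimension of the polytope we use a metric version of the iterated
wedge of Klee and Walkup~\cite{KW}. Write $R(Q)$ for the circumradius of $Q$.

\begin{lem}\label{lem:wedge}
Let $P$ be a simple inscribed $n$-polytope with a facet $F$, where $n\ge2$, and
let $r\ge1$ and $\rho>0$. For $Q\in\InCone(P)$ let $c(Q)$ be the signed distance
from the circumcenter of $Q$ to the hyperplane of its facet corresponding to
$F$. There are a simple $(n+r)$-polytope $W(P)$ and a linear isomorphism
$\InCone(P)\to\InCone(W(P))$, $Q\mapsto W(Q)$, with
\[
   R(W(Q))^2\ =\ R(Q)^2+\rho\,c(Q)^2.
\]
\end{lem}
\begin{proof}
Use coordinates $(x_1,x')\in\R\times\R^{n-1}$. After a rotation, each $Q$
normally equivalent to $P$ can be translated so that $x_1\ge0$ is its facet
inequality for $F$. Choose $b\in\R^{r+1}$ with $\|b\|^2=1+\rho$ and a basis of
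unit vectors $w_0,\dots,w_r$ with $\inner{b,w_i}=1$. Define
\[
   W(Q)=\Bigl\{\Bigl(\sum_iy_iw_i,\,x'\Bigr):\ y_0,\dots,y_r\ge0,\
   \Bigl(\sum_iy_i,\,x'\Bigr)\in Q\Bigr\}.
\]
Its vertices are the points $(v_1w_i,v')$, where $(v_1,v')$ is a vertex of $Q$.
It is defined by the inequalities $y_i\ge0$ and one inequality for each facet
of $Q$ other than $F$. Exactly $n+r$ of these are tight at each vertex, so
$W(Q)$ is simple. The facet normals and the incidences do not depend on $Q$.
Hence $W(Q)$ is normally equivalent to $W(P)$, and the formula for the vertices
shows that $W$ is linear and injective on translation classes.

Conversely, a polytope normally equivalent to $W(P)$ can be translated so that
$y_0,\dots,y_r\ge0$ are facet inequalities. Its other facet inequalities
involve only $\sum_iy_i$ and $x'$. It thus equals $W(Q)$, where $Q$ is
congruent to the face $y_1=\dots=y_r=0$ and normally equivalent to $P$.

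If $W(Q)$ is inscribed, then so is this face. If $Q$ is inscribed with center
$(c_1,c')$, then the identity $\|v_1w_i-c_1b\|^2=(v_1-c_1)^2+\rho c_1^2$ shows
that $W(Q)$ is inscribed with center $(c_1b,c')$ and the stated radius.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $E$ be the span of $C$. Lemma~\ref{lem:prism} gives a triangular
$(k+1)$-prism $P_0$ with $C^\times\subset K_0$. For $d=k+1$ apply
Proposition~\ref{prop:cut}(A) and Theorem~\ref{thm:MS}.

For $d>k+1$ fix a side $F$ of $P_0$ with unit normal $\nu$ and a vertex $v$ of
$F$. Put $c(u)=\inner{\nu,t_vu}$. For $\rho>0$ choose linear maps $A_\rho$ of
$E$ such that
\[
   \|A_\rho u\|^2+\rho\,c(A_\rho u)^2=\|u\|^2\quad\text{for all }u,
   \qquad A_\rho\to\id\text{ as }\rho\to0.
\]
Fix $\rho$ so small that $A_\rho C^\times\subset K_0$.
Proposition~\ref{prop:cut}(A) gives a simple $(k+1)$-polytope $P$ with based
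cone $A_\rho C$, and the hyperplane of the facet $F$ of $P(u)$ has distance
$|c(u)|$ from the origin. By Lemma~\ref{lem:wedge} with $r=d-k-1$, the map
$u\mapsto W(P(A_\rho u))$ is the required isometry.

(ii) For $k=1$ take a segment. For $k\ge2$, Lemma~\ref{lem:prism} provides a
triangular $k$-prism with a complete transport on a $(k-1)$-dimensional space
$E$. Choose a basis $u_1,\dots,u_{k-1}$ of $E$ inside $K_0$. On the span of $C$
choose generic functionals $h_1,\dots,h_{k-1}$ that are positive on $C^\times$.
Their common kernel is a line that lies in no facet hyperplane of $C$. Choose
$h_k$ non-zero on this line and zero at some point of $C$. The linear
isomorphism $x\mapsto(\sum_{j<k}h_j(x)u_j,\,h_k(x))$ carries $C$ to a cone to
which Proposition~\ref{prop:cut}(B) applies.
\end{proof}

\section{Inscribed cones of maximal dimension}\label{sec:top}

\subsection{Obstructions}
Suppose that $C\subset\R^d$ is realizable. By Theorem~\ref{thm:MS} it is the
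based cone of a transport on $\R^d$ for a centered $d$-polytope, say with $n$
vertices. The cones $t_vC$ lie in the interiors of distinct normal cones and
are thus disjoint. Hence
\begin{equation}\label{eq:pack}
   n\,\omega(C)\ \le\ 1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:top}(i) and (iii)]
(i) We have $n\ge2^d$ by Theorem~\ref{thm:dim}. Each facet of $C$ is defined by
an edge functional, so $m\le\binom n2$. Now apply~\eqref{eq:pack}.

(iii) Fix $\delta>0$. For small $\eta>0$ the cone
\[
   C_\eta=\{x\in\R^3:\ |x_2|<\delta x_1,\quad \eta(x_3+|x_2|)<x_1,\quad -\eta x_3<x_1\}
\]
is proper and has five facets. Its solid angle is at most
$\arctan(\delta)/\pi$. Suppose that $C_\eta$ is realizable for a sequence
$\eta\to0$. Let $P_\eta$ be the polytope belonging to the first standard basis
vector $e_1\in C_\eta$, rotated so that $t_v=\id$ for one vertex. All $C_\eta$
contain a fixed ball about $e_1$, whose images under the maps $t_v$ are
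disjoint. So the number of vertices is bounded, and their mutual distances are
bounded away from zero. Pass to a subsequence along which the graph is constant
and all $t_v$ converge.

For an edge $e=vw$ write $\lambda_e=2\inner{n_e,\cdot\,}$ with a unit vector
$n_e$. Then $t_w=t_vs_{n_e}$. Since $(\eta,0,\pm1)\in\overline{C_\eta}$, we
have $|\inner{n_e,e_3}|\le\eta$. Therefore the limits of the $t_v$ fix $e_3$,
and the vertices $t_ve_1$ converge to distinct points of the unit circle in
$e_3^\perp$.

Three inner unit facet normals of $C_\eta$ tend to $e_1$. So three edges of
$P_\eta$ have lengths $\lambda_e(e_1)\to2$, and along a further subsequence
they converge to three distinct diameters of this circle. For small $\eta$,
their projections to $e_3^\perp$ cross pairwise in relative interior points.
With respect to $e_3$, each of the three edges lies in the upper or in the
lower boundary of $P_\eta$. Two of them lie in the same part, and these two
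meet in their relative interiors. This is a contradiction.
\end{proof}

\subsection{Narrow cones}
Let $d\ge3$ and $B=\R^{d-1}_{>0}\times\R$. For unit vectors
$n_1,\dots,n_N\in\R^d$ put
\[
   T_0=\id,\qquad T_i=s_{n_1}\cdots s_{n_i},\qquad a_i=-T_{i-1}n_i.
\]
Then $T_i=s_{a_i}T_{i-1}$ and $T_ip-T_{i-1}p=2\inner{n_i,p}\,a_i$. Every
sequence of unit vectors $a_i$ arises in this way. We call $(n_i)$
\Def{concave} if each $a_i$ is a positive multiple of a vector $(b_i,1)$ and
the \Def{slopes} $b_i\in\R^{d-1}$ decrease strictly in every coordinate. This
is an open condition.

\begin{lem}\label{lem:pile}
Let $n_1,\dots,n_N$ be concave. If the cone
\[
   \Gamma=\{p\in\R^d:\ T_ip\in B\text{ for }0\le i\le N,\ \
   \inner{n_i,p}>0\text{ for }1\le i\le N\}
\]
is non-empty, then it is realizable.
\end{lem}
\begin{proof}
Let $p\in\Gamma$, and let $P$ be the convex hull of the points $\sigma T_ip$,
where $\sigma$ ranges over the sign changes of the first $d-1$ coordinates.
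Then $P$ is centered. The inner product of $(x,\xi)\in\R^{d-1}\times\R$ with
$T_ip-T_{i-1}p$ has the sign of $\inner{b_i,x}+\xi$. By concavity, the normal
cone of $T_ip$ is therefore
\[
   \{(x,\xi):\ x\ge0,\ -\inner{b_i,x}\le\xi\le-\inner{b_{i+1},x}\},
\]
without the lower bound if $i=0$ and without the upper bound if $i=N$. Since
$d\ge3$, each of these inequalities defines a facet. So the neighbors of
$\sigma T_ip$ are the points $\sigma T_{i\pm1}p$ and the points obtained by one
sign change. The maps $\sigma T_i$ form a transport on $\R^d$. Its edge
functionals are $2\inner{n_i,\cdot\,}$ and twice the first $d-1$ coordinates of
$T_i$. Hence its based cone is $\Gamma$.
\end{proof}

\begin{lem}\label{lem:rotate}
Let $p,\nu_1,\dots,\nu_m\in\R^d$ be unit vectors with $\nu_l\perp p$ for all
$l$. After a suitable orthogonal transformation of these vectors, there is a
concave sequence $(n_i)$ that contains $\nu_1,\dots,\nu_m$ as a subsequence,
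satisfies $\inner{n_i,p}>0$ for all remaining terms, and has $T_ip\in B$ for
all $i$.
\end{lem}
\begin{proof}
We construct the path $T_0p,T_1p,\dots$ on the unit sphere. Let
$w\in\R^{d-1}$ be the unit vector in the direction $(1,\dots,1)$, let
$Y=w^\perp\subset\R^{d-1}$, and put $S(x)=(x,\sqrt{1-\|x\|^2})$. The meridian
$\theta\mapsto S(\theta w)$ has the upward unit tangent
$\tau(\theta)=(-\sqrt{1-\theta^2}\,w,\theta)$. We identify
$S(\theta w)^\perp=\R\tau(\theta)\oplus Y$ with $\R\oplus Y$.

For $\theta>0$, a unit vector $y\in Y$, and $t\in\R$, a \emph{block} is the
path through the five points $S(\theta x)$ with
\[
   x=5w,\quad 4w,\quad 3w+ty,\quad 2w,\quad w.
\]
If $S(\theta x)$ and $S(\theta x')$ have last coordinates $z$ and $z'$, then
the chord from the first to the second point has direction
\[
   \Bigl(x'-x,\ \theta\,\frac{\|x\|^2-\|x'\|^2}{z+z'}\Bigr).
\]
So both the direction and $\theta$ times the slope extend continuously to
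$\theta=0$. At $\theta=t=0$ the four rescaled slopes are
$-\frac29w,-\frac27w,-\frac25w,-\frac23w$. Hence there are $\theta_0,t_0>0$
such that all blocks with $\theta\le\theta_0$ and $|t|\le t_0$ lie in $B$, move
upwards, and have strictly decreasing slopes.

The product of the reflections along the four chords maps the first point of
the block to the last. It thus induces an orthogonal map of $\R\oplus Y$. This
map has determinant $1$ and fixes $Y\cap y^\perp$ pointwise, so it is a
rotation of the plane $\R\oplus\R y$. Its angle is continuous in $(\theta,t)$
and independent of $y$. At $\theta=0$ the four reflections have normals $w$,
$w-ty$, $w+ty$, $w$, and the angle is $4\arctan t$ up to a fixed sign. After
decreasing $\theta_0$, the intermediate value theorem gives $\phi_0>0$ such that
for every $\theta\le\theta_0$ all angles in $[-\phi_0,\phi_0]$ are attained.

We may assume $p=S(5\theta_0w)$. Concatenate blocks with
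$\theta=\theta_0,\theta_0/5,\theta_0/25,\dots$, and let the $a_i$ be the unit
directions of the chords. At a junction two chords of the meridian meet, and
the slope of the tangent $\tau$ lies strictly between their slopes. So the
sequence is concave. It stays concave if we insert $a_i=\tau$ once at a
junction, and such a term does not move the current point.

Suppose that $\nu_1,\dots,\nu_{l-1}$ have been placed, and let $T$ be the
current product of reflections. The unit vector $T\nu_l$ is orthogonal to the
current point $Tp$, so it lies in some plane $\R\oplus\R y$. With finitely many
further blocks, at least one, we rotate it to $-\tau$. Then we insert
$a_i=\tau$. The corresponding term is $n_i=-T_{i-1}^{-1}\tau=\nu_l$. All terms
that come from chords satisfy $\inner{n_i,p}>0$, because $2\inner{n_i,p}$ is
the length of the chord.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}(ii)]
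Suppose that $C_1,C_2,\dots\subset\R^d$ are non-realizable cones with $m$
facets whose diameters tend to zero. Rotate them so that all contain the same
unit vector $p$. After passing to a subsequence, their inner unit facet normals
converge to vectors $\nu_1,\dots,\nu_m$. Every facet contains unit vectors
tending to $p$, so $\nu_l\perp p$.

Apply Lemma~\ref{lem:rotate}, transforming the cones along with the vectors. In
the resulting sequence replace $\nu_1,\dots,\nu_m$ by the facet normals of
$C_j$ and keep all other terms. For large $j$ the new sequence is concave, and
its cone $\Gamma$ is contained in $C_j$. The remaining inequalities of $\Gamma$
hold on a fixed neighborhood of $p$ for all large $j$, and hence on $C_j$. Thus
$\Gamma=C_j$, which contradicts Lemma~\ref{lem:pile}.
\end{proof}

\begin{quest}
Which $d$-dimensional proper cones are realizable? In particular, how fast does
the largest admissible $\eps(d,m)$ decay as $m\to\infty$?
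\end{quest}

\end{document}
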